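# Supernovae Close the DUNE Window for Leptonic Absorption Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark Dirac fermion $\chi$ can couple to neutrinos and electrons through five dimension-six absorption operators. The DUNE near detector is expected to probe their cutoff scale $\Lambda$ up to 0.56–1.07 TeV for $m_\chi\lesssim 50$ MeV. We show that core-collapse supernovae already exclude this window for $5\le m_\chi\le50$ MeV. At these couplings the core traps one helicity of $\chi$, but the other escapes, decays into $\nu e^+e^-$ and deposits too much energy in the envelope. For $10\le m_\chi\le50$ MeV, low-energy supernovae and the Galactic 511 keV line exclude, without a gap, every scale from the laboratory limits up to 28 TeV (scalar, pseudoscalar), 65 TeV (vector, axial-vector) and 100 TeV (tensor). These values are 50–100 times the DUNE projections. They follow from closed-form lower bounds on the emission in a standard analytic supernova model.

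## 1 Introduction

A light dark fermion need not be dark matter to be observable. If it couples to a neutrino and an electron pair, neutrinos can scatter into it, and it decays into $\nu e^+e^-$. Such absorption operators [2] have been constrained in three ways.

- **Neutrino scattering.** Feng, Ge and Zhang [1] find that the DUNE near detector (ND) can reach $\Lambda=0.56$, $0.65$ and $1.07$ TeV for the scalar, vector and tensor structures. This exceeds the CHARM II [3] and LEP [4] limits for $m_\chi\lesssim50$ MeV.
- **Colliders.** CLIC could eventually reach 32–53 TeV [1, 5].
- **Supernova cooling.** Refs. [6, 7] treat $m_\chi<1$ MeV. Ref. [8] obtains cooling bands for related heavy-neutrino operators by rescaling a bound on dark matter pair production. Ref. [9] treats charged-current operators with nucleons.

Ref. [1] sets supernova limits aside above 1 MeV because $\chi$ could decay inside the core. However, the decay length in the DUNE window exceeds 100 km. The decay then makes the emission visible, through the explosion energy [10, 11] and through Galactic positrons [12–14]. Both arguments have been applied to sterile neutrinos that mix with active ones [13, 15], but to our knowledge not to these operators.

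The difficulty is that the core is opaque to $\chi$ at $\Lambda\sim1$ TeV, so a free-streaming bound would leave the DUNE window untouched. We overcome this by treating the two helicities separately. The idea that a wrong-helicity state escapes more easily comes from the supernova bounds on Dirac neutrino masses [16].

Our main results are as follows.

- We derive helicity-resolved absorption rates for all five operators, with closed-form lower bounds that include Pauli blocking.
- For $10\le m_\chi\le50$ MeV, the DUNE window would deposit at least six times the energy allowed in low-energy supernovae. With the positron bound, the window is also closed for 5–10 MeV.
- For $10\le m_\chi\le50$ MeV, the exclusion continues without a gap up to
$$\Lambda_{S,P}=28\ {\rm TeV},\qquad \Lambda_{V,A}=65\ {\rm TeV},\qquad \Lambda_T=100\ {\rm TeV}.\tag{1}$$
- At $m_\chi=100$ and 200 MeV, beyond the kinematic reach of DUNE, there are excluded bands that extend up to 8.5–46 TeV.

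Sec. 2 gives the rates and Sec. 3 the supernova model and observables. The limits are derived in Sec. 4, and Sec. 5 concludes. Appendix A proves the Pauli-blocking bounds, and Appendix B evaluates the optical depths.

## 2 The dark particle in a hot plasma

### 2.1 EFT setup

We use the flavor-universal Lagrangian of Ref. [1], one operator at a time:
$$\mathcal L=\frac1{\Lambda^2}\sum_{\ell=e,\mu,\tau}(\bar\chi\,\Gamma^iP_L\nu_\ell)(\bar e\,\Gamma_ie)+{\rm h.c.},\qquad \Gamma^i=1,\ i\gamma^5,\ \gamma^\mu,\ \gamma^\mu\gamma^5,\ \sigma^{\mu\nu}.\tag{2}$$
Here $\chi$ is a Dirac fermion of mass $m\equiv m_\chi$ with no other interaction. We neglect the electron mass. For $\chi(k)\,e^\pm(p)\to\nu(l)\,e^\pm(p')$ and its conjugate, the spin sum for one flavor is
$$w\equiv\Lambda^4\sum|\mathcal M|^2=a\big[(k\cdot p)(l\cdot p')+(k\cdot p')(l\cdot p)\big]+b\,(k\cdot l)(p\cdot p'),\tag{3}$$
with $a$ and $b$ given in Table 1. This reproduces the cross sections of Ref. [1] in the limit $m_e\to0$.

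**Table 1.** Operator coefficients. The lower rows are defined in Sec. 4.1 and Appendix B.

| | $S,P$ | $V,A$ | $T$ |
|---|---|---|---|
| $(a,b)$ | $(0,8)$ | $(16,0)$ | $(128,-64)$ |
| $\kappa=2a+b$ | 8 | 32 | 192 |
| $h=(4a+b)/3-\lvert a-b\rvert/4$ | 2/3 | 52/3 | 304/3 |
| $K_1$ | 4.66 | 55.5 | 406.5 |
| $K_2$ | 3.93 | 8.34 | 35.3 |
| $K_3$ | 83.2 | 635 | 4415 |
| $u$ at $\Lambda=1$ TeV | 1.97 | 15.05 | 104.6 |
| $10^4\,s_i$ | 10.0 | 5.78 | 5.14 |
| $\Lambda_0$ [TeV] | 0.35 | 0.45 | 0.70 |

### 2.2 Dark particle decay

Each product in Eq. (3) has the phase-space integral familiar from muon decay. Summing over flavors gives the width and proper decay length
$$\Gamma_\chi=\frac{3\kappa m^5}{24576\pi^3\Lambda^4},\qquad \lambda_0=\frac{5.01\times10^{13}\ {\rm cm}}{\kappa}\left(\frac{10\ {\rm MeV}}{m}\right)^5\left(\frac{\Lambda}{\rm TeV}\right)^4.\tag{4}$$
The tensor width per flavor, $m^5/(128\pi^3\Lambda^4)$, agrees with the standard muon-decay normalization. It is half the value quoted in Ref. [1].

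For $m\ge10$ MeV, the electron mass lowers the widths by less than 7%. The loop decay $\chi\to\nu\gamma$ of the tensor operator [1] has a branching ratio of at most 7% there. It stays below 20% down to 5 MeV in the DUNE window. Both effects are covered by the margins and rounding below.

In the rest frame, the neutrino carries on average a fraction $3/10$, $7/20$ or $11/30$ of the energy for the three columns of Table 1. For a polarized spin-1/2 parent, its angular distribution is linear in $\cos\vartheta$, so $|\langle p_z\rangle|\le\langle E_\nu\rangle/3$. After any boost its share is therefore at most $\frac43\cdot\frac{11}{30}<\frac12$. The $e^+e^-$ pair receives more than half the energy, whatever the helicity.

### 2.3 Absorption rates

Let $\chi$ have energy $E$ and velocity $v$. Only one chirality of $\chi$ enters Eq. (2). For definite helicity, $k$ in Eq. (3) is therefore replaced by one of the light-like vectors
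$$k_\pm=\tfrac12E(1\pm v)\,(1,\pm\hat{\mathbf k}),\qquad k_++k_-=k,\qquad k_\pm\cdot k=m^2/2 .$$
The label $-$ denotes the wrong helicity.

Put $P=k+p$ and $s=P^2$. The massless two-body phase space has volume $1/8\pi$ and average $\langle l^\mu p'^\nu\rangle=(sg^{\mu\nu}+2P^\mu P^\nu)/12$. Hence
$$\langle w_\pm\rangle=\Big(\frac A2+\frac C{12}\Big)m^2\,k_\pm\!\cdot p+\frac C{12}m^2\,k\cdot p+\Big(A+\frac C3\Big)(k\cdot p)(k_\pm\!\cdot p).$$
For $e^\pm$ targets, $(A,C)=(a,a+b)$. For the crossed process $\chi\bar\nu\to e^+e^-$, $(A,C)=(b,2a)$.

Averaging over an isotropic target gives the absorption rates without Pauli blocking:
$$\Gamma^0_\pm=\frac{3}{64\pi\Lambda^4}\sum_{\rm targets}\left\{\Big[\Big(\frac A2+\frac C{12}\Big)\frac{1\pm v}2+\frac C{12}\Big]m^2n+\Big(A+\frac C3\Big)\frac{(1\pm v)(3\pm v)}{6}E\rho\right\}.\tag{5}$$
Here $n=F_2(\eta)T^3/\pi^2$ and $\rho=F_3(\eta)T^4/\pi^2$, with $\eta=\mu/T$ for each target and $F_j(\eta)=\int_0^\infty y^jdy/(e^{y-\eta}+1)$.

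Every term of $\Gamma_-^0$ contains a factor $m^2$, since $1-v=m^2/[E^2(1+v)]$. Even at $m=50$ MeV, the wrong helicity has only a few percent of the opacity of the other state in a supernova core.

The true rates satisfy $\Gamma_\pm\le\Gamma^0_\pm$. For vanishing neutrino chemical potentials, Appendix A proves the lower bounds
$$\Gamma_++\Gamma_-\ge\frac{3h\,\rho_eE}{64\pi\Lambda^4}\Big(1+\frac{v^2}3\Big)\exp\!\Big[-\frac{F}{E/T+F_3/F_2}\Big],\qquad F\equiv F_1(\eta_e)+F_1(0),\tag{6}$$
$$\Gamma_-\ge\frac1{157}\,\Gamma^0_-\big|_{e^-}\qquad(E\ge3T,\ \eta_e=5).\tag{7}$$

## 3 Analysis details

### 3.1 Supernova model

We use the one-zone core of Ref. [11], which was calibrated on a cold Garching simulation:
$$T_c=30\ {\rm MeV},\qquad R=12.9\ {\rm km},\qquad \Delta t=3\ {\rm s}.$$
We take $\eta_e=5$, which corresponds to $Y_e=0.11$ at the model's density of $3\times10^{14}\ {\rm g\,cm^{-3}}$. Then $F_2=58.13$, $F_3=290.9$, $F_3/F_2>5$ and $F=14.96$. Neutrinos are thermal, with zero chemical potential.

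Outside the core we attach the power-law atmosphere of Refs. [9, 17], with $T\propto r^{-5/3}$ and density $\propto r^{-5}$. In this atmosphere $\eta_e$ is constant.

Particles move on straight lines. Gravity enters through a lapse $\alpha=0.75$, which multiplies emission rates and energies. Only particles with $\alpha E>m$ escape. We write $x=E/T_c$ and $\hat m=m/T_c$, and count only particles with $x\ge x_0\equiv\max(3,\hat m/\alpha)$.

### 3.2 Escape from the core

At order $\Lambda^{-4}$ there is no elastic scattering of $\chi$. By detailed balance, the occupation number of each helicity obeys
$$v\,\frac{df}{d\ell}=(1+e^{-E/T})\,\Gamma_\pm\,(f_{\rm eq}-f),\qquad f_{\rm eq}=\frac1{e^{E/T}+1},$$
along a ray. Decays are included in Sec. 3.3 with the vacuum rate, which can only overestimate the loss.

Choose $0<\theta\le1$, and let $R_\theta=R\,\theta^{-3/5}$ be the radius at which $T=\theta T_c$. Let $\sigma$ be a lower bound on the optical depth of a core diameter. Let $\tau_\theta$ be an upper bound on the radial optical depth outside $R_\theta$.

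Consider a ray that leaves the core with direction cosine $\zeta$.

- Its depth inside the core is at least $\sigma\zeta$.
- It crosses $R_\theta$ with cosine $\zeta_\theta=[1-\theta^{6/5}(1-\zeta^2)]^{1/2}$. Beyond that point $r\ge R_\theta+\zeta_\theta\ell$, so its outer depth is at most $\tau_\theta/\zeta_\theta$.
- Inside $R_\theta$ we have $f_{\rm eq}\ge0.95\,e^{-x/\theta}$.

The emerging occupation number is therefore
$$f\ge0.95\,e^{-x/\theta}\,(1-e^{-\sigma\zeta})\,e^{-\tau_\theta/\zeta_\theta}.$$

Counting both $\chi$ and $\bar\chi$, these rays carry $(R^2v^2E^2/\pi)\int_0^1 2\zeta f\,d\zeta$ particles per unit energy and time. We use $1-e^{-\sigma\zeta}\ge\zeta(1-e^{-\sigma})$ and then Jensen's inequality with weight $3\zeta^2$. Since $0.95\,\alpha\Delta t\,R^2T_c^3/\pi=1.19\times10^{59}$, this gives
$$\frac{dN}{dx}\ge1.19\times10^{59}\,(x^2-\hat m^2)\,e^{-x/\theta}\,\mathcal T,\qquad \mathcal T=\frac23\,(1-e^{-\sigma})\,e^{-\beta_\theta\tau_\theta}.\tag{8}$$
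Here $\beta_\theta=\int_0^13\zeta^2d\zeta/\zeta_\theta$, so $\beta_1=3/2$ and $\beta_{1/2}<1.11$.

Equation (8) holds for either helicity at any opacity. It also holds with $\sigma$ and $\tau_\theta$ summed over helicities, because $1-e^{-\sigma}$ is subadditive. Finally, $\ln\mathcal T$ is concave in $\Lambda^{-4}$. On any interval of couplings it is thus enough to check the endpoints.

### 3.3 Observables

The decay length outside the core is $\lambda=\lambda_0(\alpha^2x^2/\hat m^2-1)^{1/2}$.

**Energy deposition.** Low-energy supernovae allow at most $10^{50}$ erg to be deposited in a progenitor of radius $R_*=5\times10^{13}$ cm [11]. We count only decays after a flight of $r_0=100$ km, which keeps them well away from the neutrinosphere. By Sec. 2.2,
$$E_{\rm dep}\ge\frac{\alpha T_c}2\int dx\,x\,\frac{dN}{dx}\,P_{\rm dep},\qquad P_{\rm dep}=e^{-r_0/\lambda}-e^{-R_*/\lambda}.\tag{9}$$

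**Galactic positrons.** The 511 keV line allows at most about $10^{53}$ positrons per supernova [12, 14]. Following Refs. [12, 13], we count decays between $r_1=10^{14}$ cm and $r_2=1$ kpc:
$$N_{e^+}=\int dx\,\frac{dN}{dx}\,\big(e^{-r_1/\lambda}-e^{-r_2/\lambda}\big).\tag{10}$$

## 4 Limits on the leptonic absorption operators

### 4.1 The trapping regime and the DUNE window

We measure the opacity by
$$G=\frac{3RT_c^5}{64\pi\Lambda^4}=0.0237\left(\frac{\rm TeV}\Lambda\right)^4,\qquad u=K_3G .$$
The DUNE projections correspond to $u=20$, 84 and 80 for the three columns of Table 1.

We start from the scales $\Lambda_0$ in Table 1, which lie below the laboratory limits of 0.44, 0.49 and 0.78 TeV [1]. The LEP limits do not depend on $m$ in this range. The CHARM II limits scale roughly as $(1-m^2/s)^{1/2}$, a 6% reduction at 50 MeV for a 20 GeV beam.

In this subsection we keep only the energies $3\le x\le5$. For $m\le50$ MeV, Appendix B shows that we may use the following values in Eq. (8):
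$$\text{wrong helicity:}\qquad \sigma=\sigma_-\equiv s_i\,u\,\hat m^2,\qquad \tau_1=39\,\sigma_-,\qquad \tau_{1/2}=4.6\,\sigma_-,\tag{11}$$
$$\text{both helicities:}\qquad \sigma=0.29\,u,\qquad \tau_1=1.41\,u,\qquad \tau_{1/2}=0.146\,u.\tag{12}$$
For $\Lambda\ge\Lambda_0$ we have $\sigma_-\le0.63$.

**Masses of 10–50 MeV.** Equation (4) gives $180\ {\rm km}\le\lambda\le3.3\times10^{14}\,{\rm cm}/u$. Since $P_{\rm dep}$ has a single maximum in $\lambda$,
$$P_{\rm dep}\ge P_0\equiv\min\{0.57,\ 1-e^{-0.15u}\},$$
and $P_0$ is also log-concave in $u$.

The integral $\int_3^5x(x^2-\hat m^2)e^{-x/\theta}dx$ is at least 1.85 for $\theta=1$ and 0.0411 for $\theta=1/2$. Equations (8) and (9) then give
$$E_{\rm dep}\ge\mathcal TP_0\times\begin{cases}3.9\times10^{54}\ {\rm erg},&\theta=1,\\ 8.8\times10^{52}\ {\rm erg},&\theta=1/2.\end{cases}\tag{13}$$

Table 2 evaluates this bound at the ends of four adjoining intervals. The first two cover all $u\ge15$, since there $\sigma_-\ge8.5\times10^{-4}$. They contain the whole DUNE window.

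**Table 2.** Lower bounds on the deposited energy for $10\le m\le50$ MeV. The allowed value is 1 in these units.

| Interval | Helicity | $\theta$ | $E_{\rm dep}/10^{50}$ erg at the two ends |
|---|---|---|---|
| $u\ge15$, $\ 0.07\le\sigma_-\le0.63$ | wrong | 1/2 | 15, 6.2 |
| $u\ge15$, $\ 8.5\times10^{-4}\le\sigma_-\le0.07$ | wrong | 1 | 11, 16 |
| $1\le u\le15$ | both | 1/2 | 17, 29 |
| $0.1\le u\le1$ | both | 1 | 8.9, 109 |

By log-concavity, $E_{\rm dep}>6\times10^{50}$ erg everywhere between $\Lambda_0$ and $u=0.1$. The latter corresponds to $\Lambda=2.1$, 3.5 and 5.7 TeV.

**Masses of 5–10 MeV.** In the DUNE window, $2.1\times10^{-4}\le\sigma_-\le0.026$. We use Eq. (8) with $\theta=1$ and $\int_3^5(x^2-\hat m^2)e^{-x}dx\ge0.59$, which gives $N>9\times10^{54}$. The decay lengths of these particles differ by less than a factor 1.7 and lie far below 1 kpc. There are two cases.

- If all have $\lambda\le R_*$, then $P_{\rm dep}\ge0.57$ and $E_{\rm dep}>2\times10^{50}$ erg.
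- Otherwise all have $\lambda>2.9\times10^{13}$ cm. Then $e^{-r_1/\lambda}>0.03$ and $N_{e^+}>2\times10^{53}$.

The window is excluded in both cases.

### 4.2 The free-streaming regime

For $u\le0.1$ we use both helicities, $\theta=1$ and all $x\ge x_0$. Since $(1+v^2/3)/v\ge4/3$, Eq. (6) allows the choice
$$\sigma=\frac83\,hG\,\frac{F_3}{\pi^2}\,x\,e^{-F/(x+5)}.\tag{14}$$
With $1-e^{-\sigma}\ge\sigma e^{-\sigma/2}$, Eq. (8) becomes
$$\frac{dN}{dx}\ge1.48\times10^{59}\,h\left(\frac{\rm TeV}\Lambda\right)^4x\,(x^2-\hat m^2)\,e^{-x-F/(x+5)}\;e^{-\sigma/2-3\tau_1/2}.\tag{15}$$
For $m\le50$ MeV, the last factor reduces the integrals below by no more than $e^{-9u}$ (Appendix B).

Define the elementary integrals
$$I_j=\int_{x_0}^\infty x^j(x^2-\hat m^2)\,e^{-x}dx,\qquad J_j=I_j\exp\!\Big[-\frac F{5+I_j/I_{j-1}}\Big].$$
We apply Jensen's inequality to the logarithm of the remaining factors. This uses that $1/(x+5)$ is concave in $1/x$, that $1-e^{-R_*/\lambda}\ge(1+\lambda/R_*)^{-1}$, and that $\lambda\le\lambda_0\alpha x/\hat m$. Up to the absorption factor just discussed, and with $\lambda\gg r_0$, we obtain
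$$N\ge1.48\times10^{59}\,hJ_1\left(\frac{\rm TeV}\Lambda\right)^4,\tag{16}$$
$$E_{\rm dep}\ge\frac{2.67\times10^{54}\ {\rm erg}}{1+\bar\lambda/R_*}\,hJ_2\left(\frac{\rm TeV}\Lambda\right)^4,\qquad \bar\lambda=\frac{\alpha\lambda_0}{\hat m}\,\frac{I_3}{I_2}.\tag{17}$$

**Energy deposition.** Setting Eq. (17) equal to $10^{50}$ erg gives a quadratic equation for $\Lambda^4$. Its solution $\Lambda_{\rm dep}$ is listed in Table 3. There $u<0.01$, so absorption shifts $\Lambda_{\rm dep}$ by at most about 1%.

The bound increases with $u$ for $u\le0.1$, even with the factor $e^{-9u}$. Together with Sec. 4.1, this excludes the entire range $\Lambda_0\le\Lambda\le\Lambda_{\rm dep}$ for $10\le m\le50$ MeV. For 100 and 200 MeV, the entries are the upper edges of excluded bands whose lower edges we have not determined.

**Table 3.** Limits from energy deposition alone, in TeV, rounded down.

| $m$ [MeV] | $J_1$ | $J_2$ | $I_3/I_2$ | $\Lambda_{\rm dep}^{S,P}$ | $\Lambda_{\rm dep}^{V,A}$ | $\Lambda_{\rm dep}^{T}$ |
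|---|---|---|---|---|---|---|
| 10 | 0.812 | 4.39 | 5.62 | 3.7 | 6.7 | 10 |
| 30 | 0.779 | 4.24 | 5.66 | 8.6 | 15 | 24 |
| 50 | 0.713 | 3.95 | 5.76 | 12 | 22 | 34 |
| 100 | 0.364 | 2.44 | 6.87 | 14 | 30 | 46 |
| 200 | – | 0.306 | 10.65 | 8.5 | 19 | 30 |

**Positrons.** For $10\le m\le50$ MeV, Eq. (16) gives
$$N\ge\big(7.0\times10^{58},\ 1.82\times10^{60},\ 1.06\times10^{61}\big)\left(\frac{\rm TeV}\Lambda\right)^4$$
for the three columns of Table 1. We bound $e^{-r_1/\lambda}$ from below by its value at $x=3$. The product of this factor and the bound on $N$ is log-concave in $\Lambda^{-4}$, so we again check two endpoints.

- At the scales in Eq. (1), $e^{-r_1/\lambda}\ge0.91$, 0.987 and 0.987, so $N_{e^+}>10^{53}$. The decay length is at most about 0.1 kpc, and the loss beyond $r_2$ is negligible.
- At $\Lambda_{\rm dep}$, both $N$ and $\lambda$ grow as $m$ decreases, so the weakest case is $m=50$ MeV. There $N_{e^+}$ exceeds $2\times10^{53}$, $3\times10^{54}$ and $2\times10^{54}$ for the three columns.

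The positron band therefore overlaps the energy-deposition band. This establishes Eq. (1).

### 4.3 Comparison with other constraints

**Table 4.** Limits and projections for $\Lambda$ in TeV. The first three rows are from Ref. [1], for $m\to0$. The last two hold for $10\le m\le50$ MeV.

| | $S,P$ | $V,A$ | $T$ |
|---|---|---|---|
| LEP or CHARM II | 0.44 | 0.49 | 0.78 |
| DUNE ND, projected | 0.56 | 0.65 | 1.07 |
| CLIC, projected | 32 | 50 | 53 |
| This work, energy deposition | 3.7–12 | 6.7–22 | 10–34 |
| This work, with positrons | **28** | **65** | **100** |

The combined limits exceed the laboratory ones by factors of 60–130. For the vector, axial-vector and tensor operators they also exceed the CLIC projections. The stronger positron bound of Ref. [13], $1.4\times10^{52}$ per supernova, would raise them by a further factor of about 1.6.

The sub-MeV cooling limits of Ref. [6], which use a full simulation, provide a check on our normalization. They are quoted as $m^2/(4\pi\Lambda^4)=10^{-51}$–$10^{-58}\ {\rm cm^2}$ for masses from 1 MeV to 1 keV, corresponding to $\Lambda\simeq13$–24 TeV. Their criterion allows a 10% energy loss, about $2\times10^{52}$ erg. Applied to Eq. (15), it gives 12 TeV for the vector operator, slightly below their range as expected for a lower bound. Our vector limit is about three to five times higher than these cooling scales.

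### 4.4 Assumptions and uncertainties

The emission bounds are inequalities within the model of Sec. 3.1. The model and the two observational thresholds carry the usual astrophysical uncertainties, so we assign no confidence level.

- **Core parameters.** The positron limit scales approximately as $T_c^2(R^3\Delta t)^{1/4}$. Changing $\eta_e$ to 4 or 6 shifts it by $-6\%$ or $+3\%$.
- **Neutrino degeneracy.** In the free-streaming regime, a nonzero $\eta_\nu$ can only increase the emission. The sum $f_\nu+f_{\bar\nu}=1-\sinh y/(\cosh y+\cosh\eta_\nu)$, with $y=E_\nu/T$, is smallest at $\eta_\nu=0$.
- **Atmosphere.** The weakest point is $m=50$ MeV at $\Lambda_0$, where the attenuation is $e^{-3.2}$. A column density about 1.6 times larger would use up the margin of our bound at that corner.
- **Back-reaction.** As is customary, the core is taken to be unperturbed. Emission strong enough to change it would be subject to the SN1987A cooling argument instead.
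- **Annihilation of the escaping pairs.** The pairs can form a fireball [18]. With $\sigma v\lesssim\pi r_e^2$, we estimate that annihilation cannot reduce their number below about $4r^2/r_e^2\simeq5\times10^{53}(r/10^{14}\,{\rm cm})^2$, which is above the threshold. This is an order-of-magnitude estimate. Tables 2 and 3 do not depend on it.
- **Particle physics.** If only one flavor couples, all our scales are divided by $3^{1/4}$. The wrong-helicity argument requires a Dirac $\chi$. A sub-GeV mediator or a fast invisible decay would require a separate analysis.

## 5 Conclusion

We have bounded the supernova emission of a dark fermion from below for all five leptonic absorption operators, from the trapping regime to free streaming. The wrong-helicity state escapes even when the other is trapped. Its decays exclude the DUNE ND window for $5\le m_\chi\le50$ MeV.

For $10\le m_\chi\le50$ MeV, the exclusion extends without a gap to 28, 65 and 100 TeV for the scalar, vector and tensor structures. A DUNE signal in this mass range would therefore point to physics beyond Eq. (2), or to a serious error in the supernova modeling.

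## Appendix A: Pauli blocking

Set $T=1$. Let $\varepsilon$ and $\varepsilon'$ be the initial and final electron energies, and $W=E+\varepsilon$. The blocking factor is $e^{-L}$, with
$$L(\varepsilon')=\ln\big(1+e^{\eta_e-\varepsilon'}\big)+\ln\big(1+e^{\varepsilon'-W}\big).$$
This function is convex on $[0,W]$.

**Proof of Eq. (7).** The maximum of $L$ is at an endpoint. For $\eta_e=5$ and $W\ge3$, we have $L(0)\le5.056$ and $L(W)\le2.83$. Hence $e^{-L}\ge1/157$ for every final state and either helicity.

**Proof of Eq. (6).** Fix $k$ and $p$, and put $y=k\cdot p$, so that $s=m^2+2y$. Let $c$ be the cosine of the electron scattering angle in the center-of-mass frame. Then
$$p\cdot p'=\tfrac y2(1-c),\qquad l\cdot p=\tfrac y2(1+c),\qquad k\cdot p'=\tfrac12(m^2+y+yc),\qquad k\cdot l=\tfrac12(m^2+y-yc).$$
Equation (3) becomes $w=w_0+w_1c+w_2P_2(c)$, where $P_2$ is the Legendre polynomial and
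$$w_0=\frac{3a+b}4m^2y+\frac{4a+b}3y^2,\qquad w_1=\frac{a-b}4\,ys,\qquad w_2=\frac{a+b}6\,y^2 .$$

In the same frame, let $z$ and $\xi$ be the cosines of the final and initial electron directions with respect to $\mathbf P$. Then $\varepsilon'=(W+|\mathbf P|z)/2$. The azimuthal average of $w$ is
$$q(z)=w_0+w_1\xi z+w_2P_2(\xi)P_2(z)\ge0 .$$
We lower the rate by replacing $q$ with the even function
$$\tilde q(z)=\min\{q(z),q(-z)\}=w_0-|w_1\xi z|+w_2P_2(\xi)P_2(z).$$
It has two useful properties.

1. It does not increase with $|z|$. All five operators have $0\le a+b\le|a-b|$, and $s\ge2y$, so $0\le3w_2\le|w_1|$. Also $P_2(\xi)\le|\xi|$. Therefore $d\tilde q/d|z|=-|w_1\xi|+3w_2P_2(\xi)|z|\le0$.
2. Its mean is at least $w_0-|w_1|/2\ge hy^2$. The omitted term, proportional to $m^2y$, has the positive coefficient 1, 10 or 56.

By the first property, $\tilde q$ describes a mixture of uniform distributions of $\varepsilon'$ on subintervals of $[0,W]$ centered at $W/2$. The mean of a convex function over a centered interval grows with the length of the interval. Hence
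$$\langle L\rangle_{\tilde q}\le\frac1W\int_0^WL\,d\varepsilon'\le\frac{F_1(\eta_e)+F_1(0)}W=\frac FW .$$
Jensen's inequality and the second property give $\langle we^{-L}\rangle\ge hy^2e^{-F/W}$.

The average of $y^2$ over the direction of $\mathbf p$ is $E^2\varepsilon^2(1+v^2/3)$. The remaining integral over $\varepsilon$ has weight $\varepsilon^3f_e$, for which $\langle1/\varepsilon\rangle=F_2/F_3$. Since $1/(E+\varepsilon)$ is concave in $1/\varepsilon$, two more applications of Jensen's inequality give
$$\big\langle e^{-F/(E+\varepsilon)}\big\rangle\ge e^{-F/(E+F_3/F_2)} .$$
Restoring the prefactor of Eq. (5) and dropping the other targets yields Eq. (6).

## Appendix B: Optical depths

In units of $T$, the targets have $(n,\rho)=(5.891,\,29.48)$ for $e^-$ and $e^+$ together, and $(0.183,\,0.576)$ for $\bar\nu$. The coefficients in Table 1 are the sums over targets
$$K_1=\sum\Big(\frac A2+\frac C{12}\Big)n,\qquad K_2=\sum\frac C{12}\,n,\qquad K_3=\sum\Big(A+\frac C3\Big)\rho .$$

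Outside $R_\theta$, the radial integrals of $(T/T_c)^3$ and $(T/T_c)^4$ are $\frac14R\theta^{12/5}$ and $\frac3{17}R\theta^{17/5}$. Using $1+e^{-E/T}<1.05$, Eq. (5) gives the upper bounds
$$\tau_\theta^{\rm wrong}=\frac{1.05\,G\hat m^2}{v}\left\{\Big[\frac{1-v}2K_1+K_2\Big]\frac{\theta^{12/5}}4+\frac{3K_3}{17}\,\frac{1-v/3}{2x(1+v)}\,\theta^{17/5}\right\},\tag{B1}$$
$$\tau_\theta^{\rm both}=\frac{1.05\,G}{v}\left\{(K_1+2K_2)\,\hat m^2\,\frac{\theta^{12/5}}4+\frac{3K_3}{17}\,x\Big(1+\frac{v^2}3\Big)\theta^{17/5}\right\}.\tag{B2}$$

**Wrong helicity.** For $x\ge3$ and $\hat m\le5/3$ we have $v\ge0.831$. Equation (B1) is largest at $x=3$, which gives
$$\frac{10^4\,\tau_1}{u\hat m^2}\le(311,\ 212,\ 197),\qquad \frac{10^4\,\tau_{1/2}}{u\hat m^2}\le(45.0,\ 26.2,\ 23.4).$$
Equations (5) and (7) bound the depth of a core diameter from below:
$$\frac{2R\Gamma_-}{v}\ge\frac{2G\hat m^2}{157}\left[\frac{a+b}{12}\,n_e+\frac{4a+b}{3}\,\frac{\rho_e}{6x}\right].$$
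At $x=5$ the right side defines $s_iu\hat m^2$, with $s_i$ as in Table 1. Equation (11) follows.

**Both helicities.** For $3\le x\le5$ we have $(K_1+2K_2)/K_3\le0.151$, $\hat m^2/v\le3.35$ and $x(1+v^2/3)/v\le6.88$. Inserting these in Eq. (B2) gives the values of $\tau_\theta$ in Eq. (12). Equation (14) is smallest at $x=3$, where $\sigma/u=(0.29,\,0.99,\,0.83)$.

**Absorption in Eq. (15).** For $m\le50$ MeV and any $x\ge3$, Eqs. (14) and (B2) give $\sigma/2+3\tau_1/2\le(0.2+1.5x)\,u$. The mean of $x$ in the relevant integrals is at most 5.76. Jensen's inequality then gives the factor $e^{-9u}$.

## References

[1] R. Feng, S.-F. Ge and Y. Zhang, arXiv:2602.08314.

[2] J. A. Dror, G. Elor and R. McGehee, arXiv:1905.12635; J. A. Dror, G. Elor, R. McGehee and T.-T. Yu, arXiv:2011.01940.

[3] Z. Chen, T. Li and J. Liao, arXiv:2102.09784.

[4] P. J. Fox, R. Harnik, J. Kopp and Y. Tsai, arXiv:1103.0240.

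[5] S.-F. Ge, K. Ma, X.-D. Ma and J. Sheng, arXiv:2306.00657.

[6] Y. Lin, C.-T. Lu and N. Song, arXiv:2507.22124.

[7] C. A. Manzari, J. Martin Camalich, J. Spinner and R. Ziegler, arXiv:2508.00725.

[8] E. Fernández-Martínez et al., arXiv:2304.06772.

[9] N. F. Bell, J. L. Newstead and M. B. G. Verde, arXiv:2612.00994.

[10] S. W. Falk and D. N. Schramm, Phys. Lett. B 79 (1978) 511.

[11] A. Caputo, H.-T. Janka, G. Raffelt and E. Vitagliano, arXiv:2201.09890.

[12] W. DeRocco, P. W. Graham, D. Kasen, G. Marques-Tavares and S. Rajendran, arXiv:1901.08596.

[13] F. Calore et al., arXiv:2112.08382.

[14] P. De la Torre Luque, S. Balaji and P. Carenza, arXiv:2307.13731.

[15] G. Chauhan, S. Horiuchi, P. Huber and I. M. Shoemaker, arXiv:2309.05860; P. Carenza et al., arXiv:2311.00033.

[16] G. Raffelt and D. Seckel, Phys. Rev. Lett. 60 (1988) 1793; G. Sigl and M. S. Turner, arXiv:astro-ph/9405036.

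[17] J. H. Chang, R. Essig and S. D. McDermott, arXiv:1611.03864.

[18] D. F. G. Fiorillo, T. Pitik and E. Vitagliano, arXiv:2503.15630.
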